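\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Decoupling of diffusion from structural relaxation at bounded
mobility contrast in a fragile monatomic fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyse an equilibrium fluid of identical Brownian atoms in three
dimensions with an explicit, bounded pair potential of finite range.
It is proved that cooling at any fixed density produces hollow
clusters of order $T^{-2}$ atoms, while static correlations remain
short-ranged. The diffusion coefficient is of order $T^2$. In
contrast, a typical atom keeps all its neighbours for a time whose
logarithm is of order $T^{-3}$, and the rate of ergodic convergence of
the atomic energies is at most $\exp(-cT^{-3})$. On such time-scales
the mean-square displacements of any two macroscopic groups of atoms
agree within a constant factor. Thus the growth of low-dimensional
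clusters can cause both fragility and an unbounded decoupling that the
spatial variation of mobility does not explain. All the estimates are
uniform in the size of the system.
\end{abstract}

\maketitle

A fragile liquid changes in three ways under cooling \cite{Ediger}:
(i) its relaxation time grows faster than an Arrhenius law, (ii) it
develops long-lived domains, and (iii) its structure relaxes
increasingly slowly in comparison with diffusion. The third effect is
usually attributed to the coexistence of fast and slow regions
\cite{Hodgdon,Review}. Dzugutov, Simdyankin and Zetterling \cite{DSZ}
challenged this view. In their simulation of a monatomic liquid, the
ratio of the diffusion coefficient $D$ to the ergodic convergence rate
$D_u$ \cite{MT} outgrew the measured contrast in mobility by over an
order of magnitude. They ascribed the decoupling to correlated motions
that transport atoms without renewing the structure, and conjectured
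that low-dimensional clustering can produce fragility. Their evidence
covers a finite temperature range and one division of the atoms into
two groups.

The closest rigorous results concern lattice models. For a probe in
the East model, Blondel and Toninelli \cite{BT} showed that the product
of $D$ and the relaxation time grows at most as an Arrhenius factor.
They also established a decoupling of that size for a non-fragile
facilitated chain. Bartholdi, Hartarsky and Mitrofanov \cite{BHM}
recently proved a relaxation time of at least $\exp(cT^{-2})$ without
kinetic constraints, for Ising spins with plaquette interactions. We
know of no earlier proof of fragility, or of decoupling at bounded
mobility contrast, for a continuum fluid with pair forces.

Here we prove both. The potential is not that of Ref.~\cite{DSZ},
although it too has a well followed by a barrier. It has a soft core:
\begin{equation}
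V(r)=(r-1)(r-2),\qquad 0\le r\le 10,
\label{V}
\end{equation}
with any smooth non-negative continuation that vanishes for $r\ge11$.
The atoms occupy a periodic cube of side $L\ge200$ and obey
$d{\bf x}_i=-\beta\nabla_iU\,dt+\sqrt2\,d{\bf B}_i$, where
$U=\sum_{i<j}V(r_{ij})$ and $\beta=1/T$. The initial configuration $X$
is grand-canonical, with the activity adjusted to give a fixed,
arbitrary mean density $\rho$. Its expectation is denoted by
${\sf E}$. For a quantity attached to an atom we put
$\langle F\rangle={\sf E}\sum_iF_i/\rho L^3$ and
$\|F\|^2=\langle|F|^2\rangle$. The atom selected by this average is
labelled $0$, and $\Delta{\bf x}$ is its unwrapped displacement in time
$t$. The positive constants $c,C$ may change from line to line, and
depend only on $\rho$ and $V$.

A \emph{cluster} is a connected component of the graph joining atoms
at distance at most 3. It is \emph{compact} if its diameter is at most
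$9/4$. Let $n$ be the size of the initial cluster of atom 0. We use
two measures of relaxation. The first is the time $\tau$ at which some
atom first reaches distance exactly $5/2$ from atom 0; until then the
neighbours within that distance are unchanged. The second is the
measure \cite{MT} used in Ref.~\cite{DSZ}. With
$u=\frac12\sum_{j\ne0}V(r_{0j})$,
\begin{equation}
\Omega_u(t)=\Big\langle\Big[\frac1t\int_0^tu(s)\,ds-\langle u\rangle
\Big]^2\Big\rangle,\qquad
\frac1{D_u}=\lim_{t\to\infty}\liminf_{L\to\infty}
\frac{t\,\Omega_u(t)}{\Omega_u(0)} .
\label{Omega}
\end{equation}
Reversibility makes the autocorrelation of $u$ non-negative. Hence
$t\,\Omega_u(t)$ increases with $t$, and the limit exists, possibly as
$+\infty$.

\medskip
\noindent{\bf Theorem.} There are constants $T_0,s_1,s_2>0$ such that
the following holds for all $T\le T_0$, uniformly in $L$.

(a) With probability at least $1-e^{-c\beta}$, atom 0 is in a compact
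cluster with $n\in I=[s_1\beta^2,s_2\beta^2]$. Its mean distance from
the unit sphere about the centre of mass of that cluster is then at
most $CT$. Two functions, bounded by 1, of the atoms in two balls of
radius $d$ a distance $r$ apart have covariance at most
$C(1+d)^3e^{-r/2}$ in modulus.

(b) For every $t\ge\beta^4$,
\begin{equation}
\big|\langle|\Delta{\bf x}|^2\rangle/6t-\langle1/n\rangle\big|\le CT^3,
\qquad\mbox{so that}\quad cT^2\le D\le CT^2 .
\label{b}
\end{equation}

(c) For every ${\bf k}$ and every $t\le e^{c\beta^3}$,
\begin{equation}
\big\|\langle e^{i{\bf k}\cdot\Delta{\bf x}}\,|\,X\rangle
-e^{-k^2t/n}\big\|\le C(T+k).
\label{c1}
\end{equation}
If also $t\ge\beta^4$, then for any group $\mathcal A$ of atoms
selected from the initial configuration,
\begin{equation}
\big|\big\langle 1_{\mathcal A}\,
(|\Delta{\bf x}|^2/6t-1/n)\big\rangle\big|\le CT^{5/2}.
\label{c2}
\end{equation}

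(d) With probability at least $1-CT^2$,
$e^{c\beta^3}\le\tau\le e^{C\beta^3}$. Moreover,
\begin{equation}
D_u/D\le e^{-c\beta^3}.
\label{d}
\end{equation}
\medskip

By (a) and Eq.~(\ref{c2}), any two groups that each hold a fraction at
least $C\sqrt T$ of the atoms have mean-square displacements within a
factor $2s_2/s_1$ of each other. This is true however the groups are
chosen. We prove the four parts in order.

We begin with the energy landscape. For a set $A$ of $n$ atoms, put
\begin{equation}
Q(A)=\sum_{i,j\in A}V(r_{ij})=2U(A)+2n .
\end{equation}
Suppose first that $A$ has diameter at most 10. Let $r_i$ be the
distances from its centre of mass, and $R^2=n^{-1}\sum r_i^2$. If
$R=0$ then $Q=2n^2$. Otherwise let $\sigma$ be the uniform probability
measure on the concentric sphere of radius $R$, and let
$\mu=\sum_i\delta_{{\bf x}_i}-n\sigma$. As $\mu$ has zero total mass,
\begin{equation}
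\mathcal E=-\iint|{\bf x}-{\bf x}'|\,d\mu\,d\mu
=\frac1{\pi^2}\int\frac{|\hat\mu({\bf k})|^2}{k^4}\,d^3k\ge0 .
\label{E}
\end{equation}
The mean distance from a point at radius $r$ to that sphere is
$R+r^2/(3R)-(r-R)_+^3/(3Rr)$. Expanding $\mathcal E$ with this formula
and using $\sum_{i,j}r_{ij}^2=2n^2R^2$, we obtain
\begin{equation}
Q=2n^2(R-1)^2+3\mathcal E+\frac{2n}{R}\sum_i\frac{(r_i-R)_+^3}{r_i}.
\label{id}
\end{equation}
All three terms are non-negative. That spheres minimize continuum
energies of this type is known \cite{shells}. Equation (\ref{id})
supplies the two quantitative statements that we need:
\begin{equation}
Q\ge c\sqrt n,\qquad
\frac1n\sum_i|r_i-1|\le C\,(Q/n^2)^{1/3}.
\label{geom}
\end{equation}

The first is a variant of Beck's bound on sums of distances
\cite{Beck}. It is immediate if $R<1/2$. Otherwise take $2n$ disjoint
balls of radius $h=cR/\sqrt n$ centred on the sphere. At least $n$ of
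them contain no atom. Let $\psi$ be a sum of $n$ smooth bumps of unit
height supported in such balls. Then $|\int\psi\,d\mu|\ge cn$ and
$\int(\nabla^2\psi)^2\le Cn/h$. By Eq.~(\ref{E}) and the
Cauchy--Schwarz inequality,
$(\int\psi\,d\mu)^2\le C\mathcal E\int(\nabla^2\psi)^2$, whence
$\mathcal E\ge cnh\ge c\sqrt n$.

For the second, put $q=(Q/n^2)^{1/3}$ and note that $q$, $R$ and $r_i$
are bounded. Equation (\ref{id}) and H\"older's inequality give
$|R-1|\le Cq$ and $\sum(r_i-R)_+\le Cnq$. By the definition of $R$,
$\sum|r_i^2-R^2|=2\sum(r_i^2-R^2)_+\le Cnq$. It remains to use
$|r_i-1|\le|r_i^2-R^2|+|R^2-1|$.

Now let $A$ be arbitrary. Choose a closed ball of radius 2 holding the
largest possible number $m_1$ of its atoms, and let $A_1$ consist of
the atoms in the concentric closed ball of radius 5. Remove $A_1$ and
repeat. This gives groups $A_l$ with $m_1\ge m_2\ge\dots$,
$|A_l|\le Cm_l$ and $Q(A_l)\ge0$. Call $(l,j)$ a contact if atom $j$
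belongs to a group later than $A_l$ and lies within 8 of the $l$th
centre. Its distances to the $m_l$ central atoms are then between 3
and 10, where $V\ge2$. At most $m_l$ atoms of $A_l$ lie within 2 of
it. Only these can contribute negatively, each at least $-1/4$. Its
interaction with $A_l$ is therefore at least $m_l$. Later atoms that
are not in contact are farther than 3 from $A_l$. Hence
\begin{equation}
Q(A)\ge2\sum_{{\rm contacts}\ (l,j)}m_l\ge0 ,
\label{stab}
\end{equation}
and the potential is thermodynamically stable.

If $A$ is a cluster made of several groups, each group $A_{l'}$ takes
part in a contact $(l,j)$, with either $l=l'$ or $j\in A_{l'}$. In
both cases $m_l\ge m_{l'}$. A contact serves two groups, so
$Q\ge\sum_lm_l\ge cn$. If $A$ is a single group but is not compact,
some $r_i$ exceeds $9/8$. Then $|R-1|\ge1/16$ or $r_i-R\ge1/16$, and
Eq.~(\ref{id}) applies. We conclude that
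\begin{equation}
Q(A)\ge cn\quad\mbox{for every non-compact cluster.}
\label{gap}
\end{equation}

The next step is to weigh this energy against entropy. Let $Z_n$ be
the integral of $e^{-\beta Q/2}/n!$ over compact configurations of $n$
atoms, one of which is fixed at the origin. For $\beta\ge1$ we claim
\begin{equation}
(cn^{-3/2})^ne^{-C\beta\sqrt n}\le Z_n\le
\beta^2\,(C\beta^{-1/3}n^{-4/3})^ne^{-c\beta\sqrt n}.
\label{Z}
\end{equation}

For the upper bound put $\kappa=(\beta n)^{1/3}$. By
Eq.~(\ref{geom}),
$\kappa\sum|r_i-1|\le Cn\kappa q\le Cn+n(\kappa q)^3/4=Cn+\beta Q/4$.
Therefore
$e^{-\beta Q/2}\le C^ne^{-c\beta\sqrt n}\prod_ie^{-\kappa|r_i-1|}$.
Replace the centre of mass by the nearest point of a grid of spacing
$1/\kappa$. This costs a factor $C^n$, and at most $C\kappa^3$ grid
points can occur. Each of the $n-1$ integrals is then at most
$C/\kappa$. Since $n!\ge(n/e)^n$ and $\kappa^4\le\beta^2C^n$, the bound
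follows.

The lower bound uses the classical device of placing one random point
in each cell of a partition. The unit sphere can be divided into $n$
cells of equal area and diameter at most $C/\sqrt n$ \cite{RSZ}.
Independently for each $i$, give atom $i$ a uniform direction in cell
$i$ and a uniform radius in $[1-h,1+h]$, where $h=1/(8\sqrt n)$. The
configuration is compact, and the law of each atom has density at most
$Cn^{3/2}$. The mean of $V$ between concentric spheres of radii
$1+s\le1+s'$ is
\[
s'(2s+s^2+s'^2)/(1+s')=2ss'+O(h^3),
\]
and $ss'$ averages to zero. Thus the mean of $Q$ is $O(n^2h^3)$ plus a
correction for the $n$ diagonal terms. Each correction is the mean of
$V(0)-V(r)\le3r$ for two independent points of one cell. The mean of
$Q$ is consequently at most $C\sqrt n$. Jensen's inequality now gives
the bound: the $n!$ assignments of atoms to cells cancel the factor
$1/n!$, and fixing one atom costs a constant.

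We turn to the equilibrium fluid, described as a mixture of physical
clusters as in Ref.~\cite{clusters}. If $z$ is the activity and
$\zeta=ze^\beta$, a configuration of $N$ atoms has weight
$\zeta^Ne^{-\beta Q/2}$. Define a measure on connected sets by
$\lambda(dA)=\zeta^ne^{-\beta Q(A)/2}d{\bf x}_1\cdots d{\bf x}_n/n!$.
Separating one cluster in the partition function gives
\begin{equation}
{\sf E}\sum_{A}F(A,X\setminus A)
=\int\lambda(dA)\,{\sf E}\,[F(A,X)H(A,X)] .
\label{GNZ}
\end{equation}
Here $H=0$ if $A$ comes within 3 of $X$, and otherwise $H$ is the
Boltzmann factor of their interaction. So $0\le H\le1$, and $H=1$ at
separations above 11. By iteration, the expected number of $p$-tuples
of distinct clusters of any kind is bounded by their
$\lambda^{\otimes p}$ measure.

Let $L^3w_n$ and $L^3v_n$ be the $\lambda$ measures of the compact and
non-compact clusters of size $n$. Then $w_n=\zeta^nZ_n$. Summing over
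the $n^{n-2}$ spanning trees and using Eq.~(\ref{gap}) gives
$v_n\le(C\zeta e^{-c\beta})^n$. Define $\zeta_1$ by $\sum nw_n=2\rho$.
The lower bound in Eq.~(\ref{Z}) at $n=\lceil\beta^2\rceil$ shows that
$\zeta_1\le C\beta^3$. With $s=n/\beta^2$, the upper bound reads
\begin{equation}
w_n\le\beta^2\big[C\zeta\beta^{-3}s^{-4/3}e^{-c/\sqrt s}\big]^n .
\label{w}
\end{equation}
For $\zeta\le\zeta_1$ this is at most $\beta^2e^{-c\beta\sqrt n}$ when
$s<s_1$ or $s>s_2$, provided $s_1$ is small and $s_2$ is large. Hence,
for $\zeta\le\zeta_1$ and small $T$,
\begin{equation}
\sum_{n\notin I}n^3w_n\le e^{-c\beta},\qquad
v_n\le e^{-c\beta n},\qquad \sum_nw_n\le CT^2 .
\label{sizes}
\end{equation}

It follows that a given ball of radius 16 is empty with probability at
least $1-CT^2$. By Eq.~(\ref{GNZ}), the true density of compact
$n$-clusters lies between $(1-CT^2)w_n$ and $w_n$. The density of
atoms at $\zeta_1$ therefore exceeds $\rho$. Since it increases with
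$\zeta$, the actual value of $\zeta$ is below $\zeta_1$. At that value
$\sum_{n\in I}nw_n\ge\rho/2$, so Eq.~(\ref{w}) yields
\begin{equation}
c\beta^3\le\zeta\le C\beta^3 .
\label{zeta}
\end{equation}
The first assertion of (a) follows from Eq.~(\ref{sizes}).

The partition function $\Xi$ lies between 1 and the exponential of the
total mass of $\lambda$. If $\zeta'$ is the value of $\zeta$ at
temperature $2T$, then
${\sf E}[(\zeta'/\zeta)^Ne^{\beta Q(X)/4}]
=\Xi(\beta/2,\zeta')/\Xi(\beta,\zeta)\le e^{CL^3}$.
Jensen's inequality and Eq.~(\ref{zeta}) give
\begin{equation}
1+\langle u\rangle={\sf E}\,Q(X)/(2\rho L^3)\le CT .
\label{energy}
\end{equation}
Distinct clusters have non-negative interaction energy, so the cluster
$A$ of atom 0 satisfies $\langle Q(A)/n\rangle\le CT$. For compact $A$
with $n\in I$, Eq.~(\ref{geom}) now bounds the mean of $|r_0-1|$ by
$CT$. The clusters are thus shells no thicker, in order of magnitude,
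than the lateral spacing $n^{-1/2}$ of their atoms.

To control correlations between shells, put
$\ell(B)=30+{\rm diam}\,B$. A \emph{chain} from a ball of radius $d$
is a sequence of clusters $B_1,\dots,B_p$, the first within 30 of the
ball and each of the others within 30 of its predecessor. By
Eq.~(\ref{sizes}) and ${\rm diam}\,B\le3|B|$, we have
$\Theta=L^{-3}\int\ell^6e^\ell\,d\lambda\le CT^2$. The translations
that bring $B$ within 30 of $B'$ have volume at most
$C\ell(B)^3\ell(B')^3$. Therefore
\begin{equation}
\sum_{p\ge1}\int_{\rm chains}e^{\sum_i\ell(B_i)}\,d\lambda^{\otimes p}
\le(1+d)^3\sum_{p\ge1}(C\Theta)^p\le C(1+d)^3T^2 .
\label{chain}
\end{equation}

We use this in the construction of Ref.~\cite{FFG}. Clusters are
proposed at rate $\lambda$, with exponential lifetimes of mean 1, and
are accepted at birth with probability $H$. By Eq.~(\ref{GNZ}) this
auxiliary process has the Gibbs measure as its stationary law. The
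contents of a ball at time zero are determined by chains of proposals,
the first alive at time zero and each later one alive at the birth of
its predecessor. Such chains have intensity at most
$\lambda^{\otimes p}$. By Eq.~(\ref{chain}), one of them reaches
distance $r/2$ with probability at most $C(1+d)^3e^{-r/2}$. Outside
these events, the contents of the two balls agree with those computed
from two disjoint, hence independent, sets of proposals. This
completes (a).

Next we examine atomic mobility. The idea is to move a whole shell
along an incompressible flow that avoids all the other atoms. Fix a
unit vector ${\bf e}$. Given a configuration $Y$, let $O$ be the set
of points at distance less than 15 from it, and let
$\chi({\bf y})=\min\{1,15-{\rm dist}({\bf y},Y)\}$ on $O$. Choose a
point ${\bf y}_K$ in each component $K$ of $O$. Put ${\bf J}={\bf e}$
outside $O$, and
\begin{equation}
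{\bf J}({\bf y})={\bf e}-\tfrac12\nabla\times
\big[\chi\;{\bf e}\times({\bf y}-{\bf y}_K)\big]\quad\mbox{on }K .
\end{equation}
If some component does not fit in a ball of radius $L/4$, put
${\bf J}\equiv0$ instead. In either case ${\bf J}$ has zero divergence
as a distribution, and vanishes within 14 of $Y$.

For ${\bf y}\in O$, let $\xi({\bf y})$ be the largest distance from
${\bf y}$ to a point of its component. When $Y$ has the Gibbs law,
Eq.~(\ref{chain}) gives ${\sf E}[1_Oe^{\xi}]\le CT^2$ at each point.
The case ${\bf J}\equiv0$ requires $\xi\ge L/4$ on a volume of at
least 1, so its probability is at most $CT^2L^3e^{-L/4}\le CT^2$. In
the other case $|{\bf J}-{\bf e}|\le C(1+\xi)1_O$. Thus
${\sf E}|{\bf J}-{\bf e}|^2\le CT^2$ at each point.

From now on ${\bf J}$ means this field for $Y=X\setminus A$, evaluated
at the centre of mass of the cluster $A$ of atom 0. If $A$ is not
compact we set ${\bf J}=0$. For any weight $a(n)$ of finite support
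and any periodic $f$ with square-integrable gradient,
Eq.~(\ref{GNZ}) gives
\begin{equation}
\|{\bf J}-{\bf e}\|\le CT,\qquad
\Big\langle a(n)\,{\bf J}\cdot\sum_{j\in A}\nabla_jf\Big\rangle=0 .
\label{J}
\end{equation}
The identity is an integration by parts over the position of $A$ at
fixed shape, since $H=1$ wherever ${\bf J}\ne0$.

We also need smooth versions of the size and centre of $A$. Let
$\chi_0(r)$ decrease smoothly from 1 at $r\le9/4$ to 0 at $r\ge5/2$,
and put, with $j=0$ included,
\begin{equation}
m=\sum_j\chi_0(r_{0j}),\qquad
{\bf y}={\bf x}_0+\frac1m\sum_j\chi_0(r_{0j})({\bf x}_j-{\bf x}_0).
\end{equation}
Write $\nabla$ for the gradient in all atomic coordinates. For compact
$A$, almost surely, $m=n$, $\nabla m=0$, ${\bf y}$ is the centre of
mass, and $|\nabla{\bf y}|^2=3/n$. In all cases
$|{\bf y}-{\bf x}_0|\le3$, $1\le m\le n$ and
$|\nabla m|+|\nabla{\bf y}|\le Cn$.

Two standard facts about stationary reversible diffusions will be
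used. The first is the decomposition of Lyons and Zheng \cite{LZ} into
forward and backward martingales. For Lipschitz $g$, including
unwrapped coordinates, it implies
\begin{equation}
\langle|g(t)-g(0)|^2\rangle\le2t\|\nabla g\|^2,\qquad
\big\langle\sup_{s\le t}|g(s)-g(0)|^2\big\rangle\le Ct\|\nabla g\|^2 .
\label{LZ}
\end{equation}
The second is the variational bound \cite{DFGW}
\begin{equation}
\langle({\bf e}\cdot\Delta{\bf x})^2\rangle\ge
2t\inf_f\|\nabla({\bf e}\cdot{\bf x}_0+f)\|^2 ,
\label{var}
\end{equation}
with $f$ periodic. To recall why it holds at every $t$, let $b$ be the
drift of ${\bf e}\cdot{\bf x}_0$. Time reversal shows that the left
side equals $2t-\langle(\int_0^tb\,ds)^2\rangle$. By the spectral
theorem the last average is at most
$2t\sup_f(2\langle bf\rangle-\|\nabla f\|^2)$, and
$\langle bf\rangle=-\langle{\bf e}\cdot\nabla_0f\rangle$.

Equations (\ref{LZ}) and (\ref{sizes}), applied to ${\bf y}$, give
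$\|\Delta{\bf x}\|\le6+[6t(\langle1/n\rangle+e^{-c\beta})]^{1/2}$.
This is the upper bound in Eq.~(\ref{b}). For the lower bound, pair
the gradient in Eq.~(\ref{var}) with the vector equal to
$1_{n\in I}{\bf J}/n$ on each atom of $A$ and zero on the rest. By
Eq.~(\ref{J}) the term in $f$ vanishes, and the infimum is at least
\begin{equation}
\frac{\langle1_{n\in I}\,{\bf e}\cdot{\bf J}/n\rangle^2}
{\langle1_{n\in I}\,|{\bf J}|^2/n\rangle}
\ge\langle1/n\rangle-CT^3 .
\end{equation}
This proves (b).

The same flow shows that mobility is homogeneous. We compare a trial
function with a trial current, as in the method of Prager and Synge
\cite{PS}. Take ${\bf k}=k{\bf e}$ with $0<k\le1$; other values of $k$
are trivial. Let $\nabla_k$ be $\nabla$ with $\nabla_0$ replaced by
$\nabla_0+i{\bf k}$. The function
$\Psi_t=\langle e^{i{\bf k}\cdot\Delta{\bf x}}|X\rangle$ solves
$\partial_t\Psi=-\nabla_k^*\nabla_k\Psi$ with $\Psi_0=1$. Choose a
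Lipschitz cutoff $0\le a\le1$ that equals 1 on $I$, vanishes outside
$[s_1\beta^2/2,\,2s_2\beta^2]$, and has $|a'|\le1$. Put
\begin{equation}
\phi_t=a(m)\,e^{-k^2t/m}\,e^{i{\bf k}\cdot({\bf y}-{\bf x}_0)},\qquad
{\bf G}_j=1_{j\in A}\;ik\,{\bf J}\,\phi_t/m .
\end{equation}
A rigid translation of $A$ does not change $\phi$. Hence
Eq.~(\ref{J}), applied to $\bar f\phi$, gives
$\nabla_k^*{\bf G}=k^2({\bf e}\cdot{\bf J})\phi/m$. The residual
$\eta=\partial_t\phi+\nabla_k^*{\bf G}$ therefore equals
$k^2({\bf e}\cdot{\bf J}-1)\phi/m$, and
\begin{equation}
\int_0^\infty\|\eta_s\|\,ds\le
C\|{\bf J}-{\bf e}\|\int_0^\infty k^2T^2e^{-ck^2T^2s}\,ds\le CT .
\label{res1}
\end{equation}
For compact $A$,
$|\nabla_k\phi-{\bf G}|^2=k^2|{\bf J}-{\bf e}|^2|\phi|^2/n$. For
non-compact $A$ this quantity is at most $Cn^2$, and it vanishes
unless $n\ge s_1\beta^2/2$. By Eq.~(\ref{sizes}),
\begin{equation}
\int_0^t\|\nabla_k\phi-{\bf G}\|^2ds\le CT^2+t\,e^{-c\beta^3}.
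\label{res2}
\end{equation}

The error $\delta=\Psi-\phi$ satisfies
$\partial_t\delta=-\nabla_k^*(\nabla_k\delta+\nabla_k\phi-{\bf G})-\eta$.
Taking the scalar product with $\delta$ gives
\begin{equation}
\frac{d}{dt}\|\delta\|^2\le
\tfrac12\|\nabla_k\phi-{\bf G}\|^2+2\|\delta\|\,\|\eta\| .
\end{equation}
At every $t$, including $t=0$, we have
$\|\phi_t-e^{-k^2t/n}\|\le Ck+e^{-c\beta}$. Integrating with
Eqs.~(\ref{res1}) and (\ref{res2}) proves Eq.~(\ref{c1}).

Now choose $k^2t=\beta^{3/2}$, so that $k\le T$ for $t\ge\beta^4$. From
$1-\cos\theta\le\theta^2/2$, Eq.~(\ref{c1}) and part (a),
\begin{equation}
\frac{\langle1_{\mathcal A}({\bf e}\cdot\Delta{\bf x})^2\rangle}{2t}
\ge\frac{\langle1_{\mathcal A}(1-e^{-k^2t/n})\rangle-CT}{k^2t}
\ge\langle1_{\mathcal A}/n\rangle-CT^{5/2}.
\end{equation}
Summing over three axes gives one side of Eq.~(\ref{c2}). The other
follows by applying this bound to the complement of $\mathcal A$ and
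subtracting it from Eq.~(\ref{b}). This proves (c).

We come to structural relaxation. Let $\Gamma_\nu$ be the set of
configurations in which at least $\nu$ atoms, counting atom 0, lie
within $5/2$ of ${\bf x}_0$, one of them at exactly that distance. If
atom 0 starts in a compact cluster with $n\ge\nu$, the system is in
$\Gamma_\nu$ at time $\tau$. Put
$g=(1-10\,{\rm dist}(X,\Gamma_\nu))_+$, using the Euclidean distance
in configuration space. Where $g>0$, at least $\nu$ atoms lie within
$2.7$ of ${\bf x}_0$, and one of them lies beyond $2.3$. The cluster
of atom 0 is then non-compact and has size at least $\nu$. By
Eq.~(\ref{sizes}), $\|g\|^2+\|\nabla g\|^2\le Ce^{-c\beta\nu}$.
Equation (\ref{LZ}) yields
\begin{equation}
{\rm Prob}(A\mbox{ compact},\ n\ge\nu,\ \tau\le t)
\le C(1+t)\,e^{-c\beta\nu}.
\label{life}
\end{equation}
Taking $\nu=\lceil s_1\beta^2\rceil$ proves the lower bound on $\tau$.

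For the upper bound, let $f(X)={\rm Prob}(\tau>t\,|\,X)$. This function
vanishes when some $r_{0j}=5/2$, and the spectral theorem for the
stopped dynamics gives $\|\nabla f\|^2\le1/t$. Let $\mathcal B$ be the
event that $A$ is compact, $n\in I$, and no other cluster comes within
16 of ${\bf x}_0$. Its probability is at least $1-CT^2$. On
$\mathcal B$, moving atom 0 along a segment of length 5 in a fixed
direction crosses the zero set of $f$. Thus $f^2$ is at most 5 times
the integral of $|\nabla_0f|^2$ along that segment, on which the Gibbs
weight varies by a factor at most $e^{C\beta n}$. Therefore
$\langle1_{\mathcal B}f^2\rangle\le e^{C\beta^3}/t$, and
${\rm Prob}(\tau>t)\le CT^2+(e^{C\beta^3}/t)^{1/2}$.

It remains to estimate $D_u$. Take $\nu=\lfloor\epsilon\beta^2\rfloor$.
By Eqs.~(\ref{geom}) and (\ref{energy}), the constant $\epsilon<1$ can
be chosen so small that every set of $\nu$ atoms of diameter at most
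10 has $Q/(2\nu)-1\ge\langle u\rangle+T$. Call an initially compact
$\nu$-cluster intact if all its atoms have $\tau>t$. Up to time $t$,
its diameter then stays below $5/2$ and its interaction with the other
atoms stays non-negative. The mean energy of its atoms therefore
exceeds $\langle u\rangle$ by at least $T$ at every instant. By
convexity, $\Omega_u(t)$ is at least $T^2$ times the fraction of atoms
in intact $\nu$-clusters.

Equations (\ref{Z}) and (\ref{zeta}) give $w_\nu\ge e^{-C\beta^2}$.
Applying Eq.~(\ref{life}) to each atom of a cluster, we find
\begin{equation}
\Omega_u(t)\ge T^2\big[e^{-C\beta^2}-C\nu(1+t)e^{-c\beta\nu}\big].
\label{plateau}
\end{equation}
Also, $|u|$ is at most a constant times the total size of the clusters
within 11 of ${\bf x}_0$. So $\Omega_u(0)\le C\beta^4$, by
Eqs.~(\ref{GNZ}) and (\ref{sizes}). At $t=e^{c\beta\nu/2}$ we obtain
$t\,\Omega_u(t)/\Omega_u(0)\ge e^{c\beta^3}$ for every $L$. This ratio
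increases with $t$, so $D_u\le e^{-c\beta^3}$. Together with (b), this
gives Eq.~(\ref{d}) and completes the proof.

The result separates the two explanations of decoupling. Suppose that
each shell relaxed at a rate proportional to its own diffusivity
$1/n$. The product of the mean diffusivity and the mean relaxation
time would be enhanced only by $\langle1/n\rangle\langle n\rangle$,
which stays bounded as $T\to0$. The actual enhancement exceeds every
Arrhenius factor. Its origin is that translating $n$ atoms together
increases the friction $n$-fold, whereas exchanging one of them
requires an energy of order $n$. Barriers proportional to occupancy
are familiar from simulations of ultrasoft cluster crystals and
glasses \cite{ultrasoft}, in which atoms hop between arrested
clusters. Here the clusters move freely, and their occupancy diverges
under cooling at constant density.

That divergence occurs because the potential (\ref{V}) lies on the
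threshold of thermodynamic stability, near which soft-core fluids are
known to behave anomalously \cite{threshold}. Exact tuning is needed
only to reach $T=0$. Add to $V$ any smooth radial $W$ of range at most
11 with $0\le W\le\varepsilon$, and keep the definition $Q=2U+2n$. All
lower bounds on $Q$ remain true. The lower bound on $Z_n$ was used
only for $n\le\lceil\beta^2\rceil$, where the extra energy
$\varepsilon n^2$ is at most $C\sqrt n$ if $\varepsilon\le T^3$. The
theorem therefore holds for $V+W$ throughout
$\varepsilon^{1/3}\le T\le T_0$, with constants independent of $W$.

In conclusion, the decoupling mechanism proposed in Ref.~\cite{DSZ},
and the route to fragility conjectured there, both operate in an
equilibrium monatomic fluid of arbitrarily large size. The activation
energy grows as $T^{-2}$ while the mobility contrast and the static
correlation length remain bounded. The theorem does not decide what
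happens in the liquid simulated in Ref.~\cite{DSZ}. Our atoms are
Brownian and penetrable, and our clusters are neither icosahedral nor
percolating. The slow quantities are the neighbour lists and the
ergodic measure; we make no claim about the shear viscosity. Finally,
the bounds on $\tau$ describe typical atoms, but Eq.~(\ref{plateau})
relies on rare undersized shells and bounds $D_u$ from one side only.

\end{document}
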